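\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\RR}{\mathbb{R}}
\def\F{\mathcal F}

\begin{document}

\title{\bf Piercing translates of a convex body: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dumitrescu and Jiang proved that every family $\F$ of translates of a convex
body $C$ in $\RR^d$ satisfies $\tau(\F) \le \gamma(C)\cdot\nu(\F)$. Here $\tau$
and $\nu$ are the transversal and packing numbers, and
$\gamma(C) \le d(d+1)^{d-1}$ measures how well $C$ is approximated by
parallelepipeds.

We give a shorter, self-contained proof of this theorem, with the same constant
for every $C$. We select a single subfamily, pierce all of $\F$ with one point
per selected member, and split the selected members into $\gamma(C)$ packings by
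an explicit coloring. The estimate on $\gamma(C)$ follows by averaging $d$
chords of $C$.
\end{abstract}

\section{Introduction}

Throughout, a \emph{convex body} is a subset of $\RR^d$ that is convex, compact,
and has an interior point. A set of points \emph{pierces} a family $\F$ of
convex bodies if it meets each member. The least size of such a set is the
\emph{transversal number} $\tau(\F)$. A \emph{packing} is a subfamily whose
members are pairwise disjoint, and the largest size of a packing is the
\emph{packing number} $\nu(\F)$. Trivially $\nu(\F) \le \tau(\F)$. We are
concerned with inequalities in the other direction.

The simplest example is a finite family of unit intervals on a line. Select the
first interval, then the first one that is disjoint from it and lies after it,
and so on. The selected intervals form a packing, and their upper endpoints
pierce the whole family, so $\tau=\nu$. This classical argument, usually
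attributed to Gallai, is the model for our proof. For other bodies the selected
members need not form one packing, but they will form a bounded number of
packings.

For translates or homothets of a convex body in $\RR^d$,
Gr\"unbaum~\cite{Gr59} bounded $\tau$ in terms of $d$ when $\nu=1$, and
Karasev~\cite{Ka00} obtained the sharp bound $3$ for pairwise-intersecting
translates in the plane. For translates and arbitrary $\nu$, Kim, Nakprasit,
Pelsmajer, and Skokan~\cite{KNPS06} proved $\tau \le 2^{d-1}d^d\cdot\nu$.
Dumitrescu and Jiang~\cite{DJ11} lowered the factor to $d(d+1)^{d-1}$; this is
Theorem~\ref{thm:main} below. Factors that are only exponential in $d$ follow
from covering estimates of Rogers and others~\cite{DJ11,NT10}. They are better in
high dimensions, but those estimates do not yield the values $6$ and $48$ in
dimensions two and three.

\paragraph{Definitions.}

Let $P$ and $Q$ be parallelepipeds in $\RR^d$ with the same $d$ edge directions,
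numbered in any order. Let $\lambda_i$ be the edge length of $Q$ divided by that
of $P$ in the $i$th direction. Following~\cite{DJ11}, put
$$
\gamma(C) = \min\ \lceil \lambda_d \rceil
	\prod_{i=1}^{d-1} \lceil \lambda_i + 1 \rceil ,
$$
the minimum being taken over all such pairs with $P \subseteq C \subseteq Q$.
We write $C-C$ for $\{x-y \mid x,y\in C\}$, and $\kappa(A,B)$ for the least
number of translates of $B$ whose union contains $A$. Homothets always have
positive ratio. The $i$th coordinate of a vector $t$ is $t_i$, and its
\emph{height} is $t_d$.

\paragraph{Main results.}

Our purpose is to give a simple proof of the first main theorem of~\cite{DJ11}:

\begin{theorem}[Dumitrescu and Jiang~\cite{DJ11}]\label{thm:main}
Let $C$ be a convex body in $\RR^d$. Every family $\F$ of translates of $C$
satisfies
\begin{equation}\label{eq:main}
\tau(\F) \le \gamma(C)\cdot\nu(\F).
\end{equation}
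Furthermore $\gamma(C) \le d(d+1)^{d-1}$, so the factor is at most $6$ in the
plane and at most $48$ in $3$-space.
\end{theorem}

The proof occupies Sections~\ref{sec:translates} and~\ref{sec:gamma} and quotes
no earlier result. With a few more lines we also recover the general bound for
homothets:

\begin{theorem}[Dumitrescu and Jiang~\cite{DJ11}]\label{thm:homothets}
Let $C$ be a convex body in $\RR^d$. Every family $\F$ of homothets of $C$
satisfies $\tau(\F) \le \kappa(C-C,C)\cdot\nu(\F)$, and
$\kappa(C-C,C) \le (2d)^d$.
\end{theorem}

For Theorem~\ref{thm:homothets} we use the known greedy
argument~\cite{KNPS06,DJ11,NT10} and claim nothing new. The bounds
of~\cite{DJ11} for special bodies are not discussed. We work with finite families;
Appendix~\ref{sec:infinite} contains the routine passage to infinite ones.

\paragraph{Comparison with earlier proofs.}

The only previous proof of~\eqref{eq:main} that we know is the one
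in~\cite{DJ11}. It first proves a separate inequality between $\tau$ and $\nu$
for translates along one line, by decomposing them into clusters of bodies that
meet a common member and piercing each cluster with several points. It then
places a grid of lines in general position, partitions $\F$ by lines, groups the
lines into residue classes, and adds up transversal and packing numbers over both
levels. The estimate on $\gamma(C)$ is taken from a lemma of Chakerian and
Stein~\cite{CS67}. A later paper~\cite{DJ12} follows the same plan for clique
partitions, handling each line by residue classes of heights and perfect graphs.

We keep from~\cite{DJ11} the grid of lines and the residues in the first $d-1$
coordinates. Running the interval algorithm in each cell of a grid is also an
established method for congruent boxes; see Gonzalez~\cite{Go91}, and
Nielsen~\cite{Ni00} for the factor $2^{d-1}$ in that case. The simplification
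comes from selecting without regard to which bodies intersect, and from using the
\emph{order of selection} as the last coordinate of the coloring. The whole factor
$\gamma(C)$ then arises from one application of the pigeonhole principle. No
auxiliary inequality, clusters, general position, or summation over subfamilies
is needed.

\section{Upper bound for translates in terms of $\gamma(C)$}
\label{sec:translates}

This section establishes~\eqref{eq:main} for a finite family
$\F=\{C+t \mid t\in T\}$. Take $P \subseteq C \subseteq Q$ attaining
$\gamma(C)$, and put $n_i=\lceil\lambda_i\rceil$. An affine change of coordinates
makes $P=[0,1]^d$, and makes $Q$ an axis-parallel box with edge lengths
$\lambda_i\le n_i$. Thus $C+t$ contains the cube $t+[0,1]^d$, and
\begin{equation}\label{eq:far}
|s_i-t_i|>n_i \textrm{ for some } i
\quad\Longrightarrow\quad (C+s)\cap(C+t)=\emptyset .
\end{equation}

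\paragraph{Selection.}
Call $(\lceil t_1\rceil,\ldots,\lceil t_{d-1}\rceil)$ the \emph{column} of
$t\in T$. In each column select a lowest vector, and then, as long as possible,
a lowest vector whose height exceeds that of the last selected one by more
than~$1$. The $k$th vector $s$ selected in its column has \emph{rank} $r(s)=k$.
Let $W$ be the set of all selected vectors. We show that
$$
\tau(\F) \le |W| \le \gamma(C)\cdot\nu(\F).
$$

\paragraph{Piercing.}
For each $s\in W$ take the point
$$
p(s)=(\lceil s_1\rceil,\ldots,\lceil s_{d-1}\rceil,\ s_d+1).
$$
By the selection rule, every $t\in T$ has some $s\in W$ in its column with
$s_d\le t_d\le s_d+1$. Then $p(s)\in t+[0,1]^d\subseteq C+t$. Hence
$\tau(\F)\le|W|$.

\paragraph{Packing.}
Give $s\in W$ the color
$$
\big(\, \lceil s_1\rceil \bmod (n_1+1),\ \ldots,\
	\lceil s_{d-1}\rceil \bmod (n_{d-1}+1),\ \ r(s) \bmod n_d \,\big).
$$
There are $n_d\prod_{i<d}(n_i+1)=\gamma(C)$ colors. Let $s$ and $t$ be distinct
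selected vectors of the same color. If their columns differ, then
$\lceil s_i\rceil$ and $\lceil t_i\rceil$ differ by at least $n_i+1$ for some
$i<d$, so $|s_i-t_i|>n_i$. If their columns agree, then their ranks differ by at
least $n_d$. Each step in rank raises the height by more than $1$, so
$|s_d-t_d|>n_d$. By~\eqref{eq:far}, every color class therefore gives a packing.
Hence $|W|\le\gamma(C)\cdot\nu(\F)$, and~\eqref{eq:main} is proved.

\section{Upper bound on $\gamma(C)$ for every convex body}
\label{sec:gamma}

The remaining assertion of Theorem~\ref{thm:main} rests on the following fact,
due to Chakerian and Stein~\cite{CS67}. We prove it directly from two familiar
ideas: Auerbach's choice of a basis with maximal determinant, and the fact that
long axis-parallel chords force an inscribed cube (compare
Lassak~\cite{La91} and Nevskii~\cite{Ne11}).

\begin{lemma}\label{lem:cubes}
In suitable linear coordinates, a convex body $C$ in $\RR^d$ lies in an
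axis-parallel cube of side $1$ and contains an axis-parallel cube of side $1/d$.
\end{lemma}

\begin{proof}
Choose $v_1,\ldots,v_d\in C-C$ maximizing $|\det(v_1,\ldots,v_d)|$. The maximum
exists and is positive, because $C-C$ is compact and has an interior point. Use
these vectors as the coordinate basis. Replacing $v_i$ by $x\in C-C$ multiplies
the determinant by $x_i$, so $|x_i|\le1$. Thus each coordinate varies by at most
$1$ on $C$, which gives the outer cube.

Since $v_i\in C-C$, the body $C$ contains a segment $[a_i,a_i+v_i]$ for each
$i$. By convexity it contains all the averages
$$
\frac1d\sum_{i=1}^d (a_i+y_iv_i), \qquad 0\le y_1,\ldots,y_d\le1,
$$
and these form an axis-parallel cube of side $1/d$.
\end{proof}

With these two cubes as $P$ and $Q$, every $\lambda_i$ equals $d$. So
$\gamma(C)\le d(d+1)^{d-1}$, which is $6$ for $d=2$ and $48$ for $d=3$.
Theorem~\ref{thm:main} follows.

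\section{Upper bound for homothets}

We turn to Theorem~\ref{thm:homothets}, for a finite family $\F$. Put
$\kappa=\kappa(C-C,C)$. Go through $\F$ from the smallest member to the largest,
and select a member whenever it is disjoint from those already selected. At most
$\nu(\F)$ members are selected, and every $B\in\F$ meets a selected member $A$
that is no larger than $B$. It is therefore enough to pierce, for a fixed $A$,
all such $B$ with $\kappa$ points.

As $A$ is a homothet of $C$, the set $A-A$ is covered by translates
$A+u_1,\ldots,A+u_\kappa$. Shrinking $B$ toward a point of $A\cap B$ gives a
translate $A+t\subseteq B$ that still meets $A$. Then $-t\in A-A$, so
$-t\in A+u_j$ for some $j$, that is, $-u_j\in A+t\subseteq B$. The points
$-u_1,\ldots,-u_\kappa$ are thus as required.

Finally, in the coordinates of Lemma~\ref{lem:cubes} we have
$C-C\subseteq[-1,1]^d$. This cube splits into $(2d)^d$ cubes of side $1/d$, each
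contained in a translate of $C$. So $\kappa\le(2d)^d$, and
Theorem~\ref{thm:homothets} follows.

\section{Conclusion}

Section~\ref{sec:translates} uses only the inclusions $P\subseteq C\subseteq Q$.
The inner parallelepiped determines the selection and the piercing points, and
the outer one determines the number of colors. Convexity enters the proof of
Theorem~\ref{thm:main} just once, in the averaging step of
Lemma~\ref{lem:cubes}.

\paragraph{Approximation algorithms.}
Fix $d$, and suppose that $P$ and $Q$ are given. For $n$ translates, the set $W$
is found by sorting the vectors by column and height and making one pass. This
takes $O(n\log n)$ arithmetic and rounding operations and needs no intersection
test. The points $p(s)$ form a piercing set, the largest color class gives a
packing, and their sizes differ by a factor of at most $\gamma(C)$. Each is
therefore within that factor of optimal.

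\appendix

\section{Infinite families}\label{sec:infinite}

Both theorems are trivial if $\nu(\F)$ is infinite. Otherwise they reduce to the
finite case by the following standard compactness argument, since a subfamily of
$\F$ has packing number at most $\nu(\F)$.

\begin{proposition}
Let $\F$ be a family of compact sets in $\RR^d$, and let $k$ be a positive
integer. If $k$ points suffice to pierce each finite subfamily, then
$\tau(\F)\le k$.
\end{proposition}

\begin{proof}
Let $X=\RR^d\cup\{\infty\}$ be the one-point compactification. For $A\in\F$, the
$k$-tuples with some entry in $A$ form a closed subset of the compact space
$X^k$. Any finitely many of these subsets have a common element, so all of them
do. The entries of that tuple other than $\infty$ pierce $\F$.
\end{proof}

\end{document}
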